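\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Pushing colours around an odd cycle:\\
a short proof of the Hoory--Linial theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoory and Linial disproved a conjecture of Bj\"orner and Lov\'asz by
exhibiting a $5$-chromatic graph whose $5$-colourings are all connected by
single-vertex recolourings. We give a short proof with no enumeration and no
case analysis. It works for every chromatic number $k\ge4$, and it applies
both to the original graph of Hoory and Linial and to the later examples of
Cereceda, van den Heuvel and Johnson.
\end{abstract}

\section{Introduction}

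Let $\C_k(G)$ be the graph whose vertices are the proper $k$-colourings of
$G$, two colourings being adjacent when they differ at exactly one vertex.
It is the $1$-skeleton of the complex $\Hom(G,K_k)$. Bj\"orner and Lov\'asz
conjectured that $\chi(H)\ge\chi(G)+r+1$ whenever $\Hom(G,H)$ is
$r$-connected (see \cite[Conjecture 1.6]{BK}). For $r=0$ and
$H=K_{\chi(G)}$, this says that $\C_{\chi(G)}(G)$ is disconnected.

\paragraph{Previous results.}
Hoory and Linial \cite{HL} found a graph $G$ with $9$ vertices and $22$
edges such that $\chi(G)=5$ and $\C_5(G)$ is connected. Their proof
classifies its $4080$ colourings and links the classes by explicit moves.
Cereceda, van den Heuvel and Johnson \cite{CHJ} showed that there is no such
graph with chromatic number $2$ or $3$, and gave an example $H_k$ with
chromatic number $k$ for every $k\ge4$. Theirs is the simplest earlier proof
that I know. It divides the colourings of $H_k$ into classes and uses
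separate recolouring arguments, with case distinctions, to reach a standard
colouring, to move within a class, and to move between classes.
Schultz \cite{S} gave further counterexamples to the conjecture, in which
the target $H$ is not complete.

\paragraph{What is new.}
We prove the following criterion.

\begin{theorem}\label{main}
Let $k\ge4$ and $n=2k-1$. Let $G$ be a graph on the vertex set
$\mathbb Z_n$ such that
\begin{enumerate}
\item[\rm(a)] no three vertices are pairwise non-adjacent;
\item[\rm(b)] $\{i,i+1\}$ is a non-edge for every $i$, and so is $\{0,3\}$.
\end{enumerate}
Then $\chi(G)=k$ and $\C_k(G)$ is connected.
\end{theorem}

\begin{corollary}[\cite{HL} for $k=5$; \cite{CHJ} in general]\label{cor}
For every $k\ge4$ there is a graph $G$ on $2k-1$ vertices such that
$\chi(G)=k$ and $\C_k(G)$ is connected. In particular, the
Bj\"orner--Lov\'asz conjecture is false.
\end{corollary}

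\begin{proof}
Add the chord $\{0,3\}$ to the cycle $0,1,\dots,2k-2$. The cycles of the
resulting graph have lengths $4$, $2k-3$ and $2k-1$, so it has no triangle.
Its complement satisfies (a) and (b).
\end{proof}

The proof of Theorem~\ref{main} repeats one deterministic move throughout,
apart from a single recolouring that uses the non-edge $\{0,3\}$. It relies
on no outside result. Section~\ref{old} checks that the graphs of \cite{HL}
and \cite{CHJ} also satisfy (a) and (b), so the same proof covers them.

The idea is that a $k$-colouring of such a graph gives a matching of the
complement that misses one vertex, so recolouring is a sliding-block puzzle.
The strategy of aligning the pieces with a Hamilton cycle, rotating them,
and reordering them at a chord was used by Hamersma, van Kreveld, Uno and
van der Zanden \cite[Section 4.1]{HKUZ} for their puzzle \emph{Gourds} on
hexagonal boards. The contribution of this note is to show that this
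strategy solves the colouring problem, and that it accounts for both earlier
constructions.

\section{Proof of Theorem~\ref{main}}

By (a), a colour class has at most two vertices. Hence $\chi(G)\ge k$, and
the classes of any $k$-colouring are $k-1$ \emph{pairs} and one
\emph{single} vertex. Call a pair \emph{short} if it has the form
$\{j,j+1\}$, and \emph{long} otherwise. Call a colouring \emph{round} if all
its pairs are short. Read around $\mathbb Z_n$ from its single vertex $i$, a
round colouring is
\[
c_1\;\;c_2\,c_2\;\;c_3\,c_3\;\cdots\;c_k\,c_k
\]
for some ordering $w=c_1c_2\dots c_k$ of the colours. Denote it by $[i;w]$.
By (b), every $[i;w]$ is proper, so $\chi(G)=k$.

To \emph{push} a $k$-colouring with single vertex $i$, give $i+1$ the colour
of $i$. By (b), the result is proper.

\medskip\noindent
\textbf{1. Repeated pushing makes every colouring round.}
A push creates the short pair $\{i,i+1\}$ and breaks the pair that contained
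$i+1$. Long pairs are never created, so from some time on only short pairs
are broken. From then on, each push breaks $\{i+1,i+2\}$ and moves the
single vertex from $i$ to $i+2$. Since $n$ is odd, every vertex becomes
single in turn. So no long pair can have survived.

\medskip\noindent
\textbf{2. The component of $[i;w]$ depends only on the cyclic order of $w$.}
One push takes $[i;\,c_1c_2\dots c_k]$ to $[i+2;\,c_2\dots c_kc_1]$. Hence
$k$ pushes take $[i;w]$ to $[i+2k;w]=[i+1;w]$. So the component does not
depend on $i$, and by the first sentence it is also unchanged when $w$ is
rotated.

\medskip\noindent
\textbf{3. Two neighbouring colours in the cyclic order can be exchanged.}
Write the cyclic order as $a\,b\,c_3\dots c_k$, where $a$ and $b$ are the
two colours. In $[0;\,a\,b\,c_3\dots c_k]$, give vertex $3$ the colour $a$.
This is allowed because $\{0,3\}$ is a non-edge, and it leaves vertex $4$
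single. Now push from $4,6,\dots,n-1$ in turn:
\[
\begin{array}{l|cccccccccc}
\text{vertex} & 0&1&2&3&4&5&6&\cdots&n-2&n-1\\ \hline
\text{start} & a&b&b&c_3&c_3&c_4&c_4&\cdots&c_k&c_k\\
\text{after recolouring }3 & a&b&b&a&c_3&c_4&c_4&\cdots&c_k&c_k\\
\text{after the pushes} & c_k&b&b&a&c_3&c_3&c_4&\cdots&c_{k-1}&c_k
\end{array}
\]
The last row is a round colouring with cyclic order $b\,a\,c_3\dots c_k$.

\medskip
Exchanges of neighbours generate all orders. So by Steps 2 and 3 all round
colourings lie in one component of $\C_k(G)$, and by Step 1 this component
contains every colouring. \qed

\section{The earlier examples are special cases}\label{old}

Nothing in this section is needed for Corollary~\ref{cor}.

\paragraph{The Hoory--Linial graph.}
Its vertices are the cells of a $3\times3$ array. Cells that share a side
are adjacent, the four corners form a clique, and the midpoints of
consecutive sides of the array are adjacent. This gives $12+6+4=22$ edges.
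Label the cells by $\mathbb Z_9$ as follows:
\[
\begin{array}{|ccc|}\hline 1&7&3\\ 4&0&5\\ 6&2&8\\ \hline\end{array}
\]
Then $01,12,23,34,45,56,67,78,80$ and $03$ are non-edges, which is (b). An
independent triple would contain at most one corner, and hence two
non-adjacent cells that are not corners. These must be opposite midpoints.
But every other cell is adjacent to one of two opposite midpoints. So (a)
holds, and Theorem~\ref{main} applies with $k=5$.

\paragraph{The graphs $H_k$ of Cereceda, van den Heuvel and Johnson.}
Take disjoint cliques $\{v_1,\dots,v_{k-1}\}$ and $\{w_1,\dots,w_{k-1}\}$.
Add the edge $v_1w_1$, and add a vertex $u$ adjacent to all other vertices
except $v_1$ and $w_1$. (The graph $H_4$ is the Moser spindle.) An
independent triple would have to contain $u$, and so would be
$\{u,v_1,w_1\}$, which contains an edge. So (a) holds. For (b), label the
vertices $0,1,\dots,2k-2$ in the order
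\[
v_1,\ w_2,\ v_2,\ w_3,\ v_3,\ \dots,\ w_{k-1},\ v_{k-1},\ w_1,\ u .
\]
Cyclically consecutive vertices are non-adjacent, and so are the vertices
$v_1$ and $w_3$, which have labels $0$ and $3$.

\begin{remark}
The number $2k-1$ in Corollary~\ref{cor} cannot be lowered. Gallai \cite{G}
proved that a $k$-critical graph with at most $2k-2$ vertices has a
disconnected complement. So a $k$-chromatic graph $G$ with at most $2k-2$
vertices has disjoint non-empty vertex sets $A$ and $B$, completely joined
to each other, with $\chi(G[A\cup B])=k$. In every $k$-colouring, the sets
of colours on $A$ and on $B$ are complementary. Recolouring one vertex
leaves one of these sets unchanged, and hence both. A permutation of the
colours can change them, so $\C_k(G)$ is disconnected.
\end{remark}

\end{document}
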